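\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\act}{\curvearrowright}

\title[Effective zero-dimensional extensions]{Effective zero-dimensional extensions from pairs of disjoint balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barbieri, Carrasco-Vargas and Rojas proved that every effective dynamical system given by a finitely generated and recursively presented group is a topological factor of a computable action on an effectively closed subset of the Cantor space. We give a one-page proof of this theorem from the definitions. The extension is written down explicitly: for each group element and each pair of disjoint balls, one bit names a ball that the translated point avoids. We also show by an example that the hypothesis of recursive presentation cannot be dropped.
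\end{abstract}

\maketitle

\section{Introduction}

A basic problem in symbolic dynamics is to recognize the topological factors of subshifts of finite type (SFTs). Since the work of Hochman \cite{Hoc09}, it is known that for many groups this problem is governed by computability. For instance, there are groups for which every computable action on an effectively closed subset of $\{0,1\}^\N$ is a factor of an SFT \cite{BSS21}. Theorems of this kind are called simulation results. They concern actions on the Cantor space, so they say nothing directly about actions on tori or other connected spaces.

This limitation was removed by Barbieri, Carrasco-Vargas and Rojas \cite{BCR25}, who introduced effective dynamical systems on general metric spaces and proved the following result. It is also the first main theorem of the thesis \cite{CV25}.

\begin{theorem}[{\cite[Theorem A]{BCR25}, \cite[Theorem 4.2]{CV25}}]\label{thm:main}
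Let $G\act X$ be an effective dynamical system, where the group $G$ is finitely generated and recursively presented. Then there are an effectively closed set $\widetilde X\subset\{0,1\}^\N$, a computable action $G\act\widetilde X$, and a topological factor map $\phi\colon\widetilde X\to X$.
\end{theorem}

By composing factor maps, this theorem extends the simulation results for recursively presented groups to systems of any dimension. The goal of this note is to give it a short and self-contained proof.

\subsection*{Known results}
Without computability requirements, the existence of zero-dimensional extensions is classical; see Anderson \cite{And63}. The usual argument chooses a continuous surjection from a zero-dimensional compact space onto $X$, and lets $G$ act by shifts on the space of all lifts of orbits. To follow this route effectively one must first construct a computable surjection. For recursively compact computable metric spaces this is done in \cite[Proposition 4.1]{BBP12}, using the theory of proper representations.

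The only proof of Theorem~\ref{thm:main} that we know of is the one in \cite{BCR25,CV25}. It computes a sequence of finer and finer covers of $X$ with decidable refinement relations, and builds from them a tower of effective subshifts. Effective versions of Tychonoff's theorem and of inverse limits show that the limit of the tower is recursively compact. A further theorem, based on computing clopen partitions, embeds this limit in $\{0,1\}^\N$.

\subsection*{Results}
Our proof uses none of these constructions. The point is that the covers need not be fine, nor refine one another. It is enough that together they separate points. The complements of two disjoint balls form a cover with two elements, and the family of all such covers can be listed without knowing anything about $X$. Coding with all of them at once gives a subset of the Cantor space from the start. A single compactness argument then shows that this subset is effectively closed and that the factor map is continuous. The same argument shows that the factor map is computable whenever $G\act X$ is itself a computable action on a recursively compact set.

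Several ingredients come from earlier work. Letting $G$ act by shifts on codes of orbits is the classical idea recalled above. From \cite{BCR25} we keep the sets $D(p)$ attached to patterns, the test of their emptiness by recursive compactness, and the enforcement of the relations of $G$ by forbidden patterns. Binary codes which locate a point with respect to a list of balls appear in \cite{HR09}. The listing of disjoint balls and the compactness argument are standard in computable topology, where they express the effective Hausdorff property and the effectivity of projections along a compact factor; see \cite{Pau16} or \cite[Section 4]{Gol26}. Our contribution is to combine them in a way that makes the rest of the machinery unnecessary. No result from these works is assumed in the proof.

When $X$ is zero-dimensional, Theorem~\ref{thm:main} holds for every finitely generated group \cite{BCR25}. We show that this fails in general, a fact that we have not found in the literature.

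\begin{proposition}\label{prop:sharp}
There is an effective dynamical system $G\act(\R/\Z)^\Z$, with $G$ finitely generated, which is not a topological factor of any computable action of $G$ on an effectively closed subset of $\{0,1\}^\N$.
\end{proposition}

\subsection*{Organization}
Section~\ref{sec:prelim} recalls the definitions, and Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:remarks} gives two variants and the proof of Proposition~\ref{prop:sharp}.

\section{Preliminaries}\label{sec:prelim}

We use the definitions of \cite[Chapters 2 and 4]{CV25}.

\subsection{Groups}
Let $G$ be a group with a nonempty, finite and symmetric generating set $S$. We write $S^*$ for the set of words on $S$, $\epsilon$ for the empty word, and $\underline w$ for the element of $G$ represented by $w\in S^*$. The group is \textbf{recursively presented} when the relation $\underline u=\underline v$ between words is semi-decidable. A \textbf{topological factor map} between two actions of $G$ on compact metrizable spaces is a continuous equivariant surjection. It is a \textbf{topological conjugacy} if it is also injective.

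\subsection{Computable metric spaces}
A \textbf{computable metric space} is a metric space $(\mathcal X,d)$ with a dense sequence $(s_i)_{i\in\N}$ such that the real numbers $d(s_i,s_j)$ are computable, uniformly in $i$ and $j$. The open balls $B(s_i,r)$ with $r>0$ rational are the \textbf{basic balls}. A set is \textbf{effectively open} if it is the union of a recursively enumerable family of basic balls. We give such a set to an algorithm by means of a program that enumerates the family. The complement of an effectively open set is \textbf{effectively closed}.

A compact set $X\subset\mathcal X$ is \textbf{recursively compact} if it is semi-decidable whether a finite list of basic balls covers $X$. In this case we can also semi-decide whether an effectively open set contains $X$, by testing in parallel all initial segments of its enumeration.

Let $X\subset\mathcal X$ and $X'\subset\mathcal X'$ be subsets of computable metric spaces. A map $f\colon X\to X'$ is \textbf{computable} if from an effectively open set $U'\subset\mathcal X'$ we can compute an effectively open set $U\subset\mathcal X$ with $f^{-1}(U')=U\cap X$. Such a map is continuous, because basic balls form a basis.

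Let $I$ be a set given with a computable bijection to $\N$, which we use to identify $\{0,1\}^I$ with $\{0,1\}^\N$. A \textbf{pattern} is a map $p\colon F\to\{0,1\}$ with $F\subset I$ finite, and its \textbf{cylinder} is $[p]=\{y\in\{0,1\}^I : y|_F=p\}$. For the standard computable structure on this space, the effectively open sets are the unions of recursively enumerable families of cylinders.

\subsection{Effective dynamical systems}
An action of $G$ on $X\subset\mathcal X$ is \textbf{computable} if every element of $S$ acts by a computable map. Applying this one letter at a time, from a word $w$ and a basic ball $B$ we can compute an effectively open set whose intersection with $X$ is $\{x\in X:\underline w x\in B\}$.

\begin{definition}
An \textbf{effective dynamical system} is an action $G\act X$ that is topologically conjugate to a computable action on a recursively compact subset of a computable metric space.
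\end{definition}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
After a topological conjugacy, $X$ is a recursively compact subset of a computable metric space $\mathcal X$ and the action is computable. We assume that $X$ has at least two points, the other cases being trivial.

The inequality $d(s_i,s_j)>r+r'$ is semi-decidable, so we can compute a list $(B_n^0,B_n^1)_{n\in\N}$ of all pairs of basic balls $(B(s_i,r),B(s_j,r'))$ that satisfy it. This list has two properties:
\begin{enumerate}
\item[(a)] $B_n^0\cap B_n^1=\emptyset$ for every $n$.
\item[(b)] If $x\neq x'$, then $x\in B_n^0$ and $x'\in B_n^1$ for some $n$.
\end{enumerate}
For (b), take a rational $0<r<d(x,x')/4$ and balls $B(s_i,r)\ni x$ and $B(s_j,r)\ni x'$, and note that $d(s_i,s_j)>2r$.

Let $I=S^*\times\N$. For $F\subset I$, finite or not, and $p\colon F\to\{0,1\}$, define the compact set
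\[
D(p)=\{x\in X : \underline w x\notin B_n^{p(w,n)}\text{ for all }(w,n)\in F\}.
\]
The extension is
\[
\widetilde X=\{y\in\Omega : D(y)\neq\emptyset\},
\quad\text{where}\quad
\Omega=\{y\in\{0,1\}^I : y(u,n)=y(v,n)\text{ whenever }\underline u=\underline v\}.
\]

\medskip\noindent\textit{The action.}
The complement of $\Omega$ is the union of the cylinders $\{y: y(u,n)=0,\ y(v,n)=1\}$ with $u\ne v$ and $\underline u=\underline v$. As $G$ is recursively presented, $\Omega$ is effectively closed. By the definition of $\Omega$, the formula
\[
(\underline v\,y)(w,n)=y(wv,n)
\]
gives a well-defined left action $G\act\Omega$. This action is computable, since each generator only relabels coordinates in a computable way.

\medskip\noindent\textit{The factor map.}
A set $D(y)$ cannot contain two distinct points $x,x'$: for $n$ as in (b), the bit $y(\epsilon,n)$ excludes one of them. We can thus define $\phi\colon\widetilde X\to X$ by $D(y)=\{\phi(y)\}$.

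Given $x\in X$, set $y(w,n)=1$ if $\underline w x\in B_n^0$, and $y(w,n)=0$ otherwise. Then $y\in\Omega$, and $x\in D(y)$ by (a). So $\phi$ is surjective.

If $y\in\Omega$ and $x\in D(y)$, then $\underline w(\underline v x)\notin B_n^{y(wv,n)}$ for all $v$, $w$ and $n$, which says that $\underline v x\in D(\underline v\,y)$. So $\widetilde X$ is invariant and $\phi$ is equivariant.

\medskip\noindent\textit{Effectivity and continuity.}
Let $U\subset\mathcal X$ be effectively open. The set $D(y)$ is the intersection of the compact sets $D(y|_F)$, $F\subset I$ finite, which decrease as $F$ grows. Hence it is contained in $U$ if and only if one of them is. That is,
\[
O(U):=\{y\in\{0,1\}^I : D(y)\subset U\}=\bigcup\{[p] : p\text{ is a pattern and }D(p)\subset U\}.
\]
For a pattern $p\colon F\to\{0,1\}$, the inclusion $D(p)\subset U$ says that $X$ is covered by $U$ and the finitely many sets $\{x\in X:\underline w x\in B_n^{p(w,n)}\}$, $(w,n)\in F$. This is semi-decidable from $p$ and $U$, because the action is computable and $X$ is recursively compact. Therefore $O(U)$ is effectively open, uniformly in $U$. Finally,
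\[
\widetilde X=\Omega\smallsetminus O(\emptyset)
\qquad\text{and}\qquad
\phi^{-1}(U)=\widetilde X\cap O(U).
\]
The first equality shows that $\widetilde X$ is effectively closed. The second shows that $\phi$ is computable, and in particular continuous.
\end{proof}

\section{Further remarks}\label{sec:remarks}

\subsection{Two variants}

\begin{remark}
The proof never uses inverses in $G$. It therefore applies unchanged to a computable action of a finitely generated monoid, provided that equality of words in the monoid is semi-decidable. This includes the iteration of a single non-invertible map.
\end{remark}

\begin{remark}
Suppose that the action is expansive: there is $c>0$ such that any two distinct points $x,x'$ satisfy $d(gx,gx')\geq c$ for some $g\in G$. By (b) and compactness, there is $M$ such that the sets $B_n^0\times B_n^1$ with $n<M$ cover $\{(x,x')\in X^2:d(x,x')\geq c\}$. We can then run the proof with $I=S^*\times\{0,\dots,M-1\}$. The only change is that two distinct points are told apart by a bit $y(w,n)$ with $d(\underline w x,\underline w x')\geq c$, instead of a bit $y(\epsilon,n)$. After the change of coordinates $g\mapsto g^{-1}$, the extension is a subshift on the alphabet $\{0,1\}^M$. This recovers the result of \cite{BCR25} that an expansive effective dynamical system of a recursively presented group is a factor of an effective subshift.
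\end{remark}

\subsection{Groups that are not recursively presented}
Recursive presentation was used only to show that $\Omega$ is effectively closed. We now show that no other construction can avoid this hypothesis. The idea is that on the Cantor space a map that moves points very little has powers that also move points very little, whereas on the circle a small rotation has a large power.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $\T=\R/\Z$, and give $X=\T^\Z$ the product computable metric space structure, for which it is recursively compact. Define $\alpha\in X$ by $\alpha_k=2^{-m-2}$ if $k\geq0$ and the $k$-th Turing machine halts on the empty input after exactly $m$ steps, and $\alpha_k=0$ in all other cases. Running this machine for $j$ steps determines $\alpha_k$ up to $2^{-j}$, so the numbers $\alpha_k$ are uniformly computable.

Let $G$ be the group of homeomorphisms of $X$ generated by the shift $(\sigma x)_k=x_{k+1}$, the translation $\tau x=x+\alpha$, and the map $\rho$ that changes the sign of $x_0$ and fixes the other coordinates. These maps and their inverses are computable, so $G\act X$ is an effective dynamical system. For $k\geq 0$, let
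\[
\tau_k=\sigma^k\tau\sigma^{-k},\qquad t_k=\tau_k\rho\tau_k^{-1}\rho .
\]
Then $\tau_k$ is the translation by $\sigma^k\alpha$, so $t_k$ adds $2\alpha_k$ to $x_0$ and fixes the other coordinates. If the $k$-th machine never halts, then $t_k=1_G$. If it halts after $m$ steps, then $t_k^{2^m}$ adds $1/2$ to $x_0$.

Suppose that $\pi\colon Y\to X$ is a topological factor map, where $Y\subset\{0,1\}^\N$ is effectively closed and $G\act Y$ is computable. By uniform continuity, there is $L$ such that $\pi(y)_0$ and $\pi(y')_0$ are at distance less than $1/2$ whenever $y,y'\in Y$ have the same first $L$ digits. Let $K$ be the set of those $k$ such that $t_k$ preserves the first $L$ digits of every element of $Y$.

From $k$ we can compute an effectively open set whose intersection with $Y$ consists of the points whose first $L$ digits are preserved by $t_k$. Since $Y$ is effectively closed in the Cantor space, we can semi-decide whether this set contains $Y$. Thus $K$ is recursively enumerable.

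If the $k$-th machine never halts, then $k\in K$. Conversely, if $k\in K$, then every positive power of $t_k$ preserves the first $L$ digits of every element of $Y$. None of these powers can then add $1/2$ to $x_0$, so the $k$-th machine never halts. Hence $K$ is the complement of the halting set, which is not recursively enumerable. This is a contradiction.
\end{proof}

\begin{thebibliography}{BCR25}

\bibitem[And63]{And63}
R. D. Anderson, \emph{On raising flows and mappings}, Bull. Amer. Math. Soc. \textbf{69} (1963), 259--264.

\bibitem[BCR25]{BCR25}
S. Barbieri, N. Carrasco-Vargas and C. Rojas, \emph{Effective dynamical systems beyond dimension zero and factors of SFTs}, Ergodic Theory Dynam. Systems \textbf{45} (2025), no.~5, 1329--1369.

\bibitem[BSS21]{BSS21}
S. Barbieri, M. Sablik and V. Salo, \emph{Groups with self-simulable zero-dimensional dynamics}, arXiv:2104.05141.

\bibitem[BBP12]{BBP12}
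V. Brattka, M. de Brecht and A. Pauly, \emph{Closed choice and a uniform low basis theorem}, Ann. Pure Appl. Logic \textbf{163} (2012), 986--1008.

\bibitem[CV25]{CV25}
N. Carrasco-Vargas, \emph{Subshifts on groups and computable analysis}, Ph.D. thesis, Pontifical Catholic University of Chile, 2024, arXiv:2505.14247.

\bibitem[Gol26]{Gol26}
I. Goldbring, \emph{Computable presentations of reduced group $C^*$-algebras of hyperbolic groups}, arXiv:2610.05986.

\bibitem[Hoc09]{Hoc09}
M. Hochman, \emph{On the dynamics and recursive properties of multidimensional symbolic systems}, Invent. Math. \textbf{176} (2009), 131--167.

\bibitem[HR09]{HR09}
M. Hoyrup and C. Rojas, \emph{Computability of probability measures and Martin-L\"of randomness over metric spaces}, Inform. and Comput. \textbf{207} (2009), 830--847.

\bibitem[Pau16]{Pau16}
A. Pauly, \emph{On the topological aspects of the theory of represented spaces}, Computability \textbf{5} (2016), 159--180.

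\end{thebibliography}

\end{document}
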